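\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\cH}{\mathcal H}
\title[Real Hadamard matrices of order divisible by eight]{Temperley--Lieb subfactors from real Hadamard matrices of order divisible by eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Bisch and Nicoara proved that the subfactor of a real Hadamard matrix of order $d>4$ has Temperley--Lieb standard invariant whenever $d\equiv4\pmod8$. We construct real Hadamard matrices with this property in orders divisible by eight. If a real Hadamard matrix of order $m\geq2^{22}$ exists, then there is one of order $2m$ whose subfactor has principal graphs $A_\infty$, and in fact there are $\exp(m\log m-O(m))$ inequivalent ones. This covers all large powers of two. Under the Hadamard conjecture, it provides real examples in every sufficiently large order divisible by four. The matrices are obtained by doubling, permuting columns at random, and switching four rows. A spectral estimate reduces the problem to the first twelve relative commutants, and these are determined by matrix concentration.
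\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a real Hadamard matrix of order $d$, that is, a $d\times d$ matrix of signs with $HH^{\mathsf T}=dI_d$. Put $U=d^{-1/2}H$ and write $D_d$ for the diagonal matrices. The spin model commuting square
\[
\begin{matrix}
D_d&\subset&M_d(\C)\\
\cup&&\cup\\
\C&\subset&UD_dU^*
\end{matrix}
\]
produces an irreducible hyperfinite subfactor $N\subset M$ of index $d$; see \cite[Section~2.11]{J99} and \cite{N10}. Let $N\subset M=M_0\subset M_1\subset\cdots$ be its Jones tower. Its planar algebra $P$ has box spaces
\[
P_n=P_{n,+}=N'\cap M_{n-1},\qquad P_{n,-}=M'\cap M_n.
\]
These contain the Temperley--Lieb spaces $\TL_{n,\pm}(\sqrt d)$, whose dimension for $d>4$ is the Catalan number $\Cat_n$. We call $H$ \emph{Temperley--Lieb} if they contain nothing else.

Montgomery conjectured that the Paley type II matrices are Temperley--Lieb \cite[Conjecture~3.5]{M21}. Bisch and Nicoara proved this for all real Hadamard matrices of order $d>4$ with $d\equiv4\pmod8$ \cite{BN1}, using a congruence for products of four rows. In \cite{BN2} they extended the method to Petrescu's matrix and to several other complex families. The real matrices treated there again have order congruent to four modulo eight.

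For orders divisible by eight, the statement about all matrices is false. A matrix of the form
\begin{equation}\label{eq:dita}
\begin{pmatrix}A&A\\B&-B\end{pmatrix}
\end{equation}
has an intermediate subfactor. Nicoara has recently shown that one of the two resulting inclusions can be Temperley--Lieb \cite{N26}, but the Hadamard subfactor itself never is. The natural question is therefore in which orders real Temperley--Lieb matrices exist. To our knowledge, none of order divisible by eight was known. We show that changing $d$ suitable signs in \eqref{eq:dita} usually produces one.

Let $A$ be a real Hadamard matrix of order $m\geq4$, with rows and columns indexed by $I=\{1,\ldots,m\}$ and with first row consisting of ones. Put $I_\pm=\{i:A_{2i}=\pm1\}$, and let $\Sigma$ be the group of permutations of $I$ that preserve $I_+$ and $I_-$. For $\pi\in\Sigma$, let $H_\pi^0$ be the matrix \eqref{eq:dita} with $B_{yi}=A_{y,\pi(i)}$. Take the first two rows of its upper half and the first two rows of its lower half, and negate their entries in the columns $I_+$ of the left half. The result is a Hadamard matrix $H_\pi$ of order $2m$, which we call a \emph{switched double} of $A$. The sign change is Orrick's switching of a closed quadruple \cite{O08}. We call $A$ \emph{admissible} if there are rows $y,y'$ with
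\begin{equation}\label{eq:admissible}
0<\Bigl|\sum_{i\in I}A_{2i}A_{yi}A_{y'i}\Bigr|<m.
\end{equation}
Admissible matrices exist in every Hadamard order $m\geq16$ (Lemma~\ref{lem:admissible}).

\begin{theorem}\label{thm:main}
If $m\geq2^{22}$ is the order of a real Hadamard matrix, then there is a real Temperley--Lieb Hadamard matrix of order $2m$.

More precisely, let $A$ be any admissible matrix of order $m\geq2^{22}$. For all $\pi\in\Sigma$ outside a set of proportion at most $\exp(-m/2^{18})$, the planar algebra of $H_\pi$ satisfies
\[
P_{n,\pm}=\TL_{n,\pm}(\sqrt{2m})\qquad(n\geq0),
\]
and both principal graphs of its subfactor are $A_\infty$.
\end{theorem}

\begin{corollary}\label{cor:orders}
Real Temperley--Lieb Hadamard matrices exist in order $2^k$ for every $k\geq23$. For each odd $v$, they exist in order $2^kv$ for all sufficiently large $k$. If the Hadamard conjecture holds, they exist in every order $d\geq2^{23}$ divisible by four.
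\end{corollary}
\begin{proof}
For the first two assertions, apply Theorem~\ref{thm:main} to the Sylvester orders and to the orders given by Seberry's theorem \cite{S76}, which states that $2^kv$ is a Hadamard order for all large $k$. For the last one, use \cite[Theorem~1.1]{BN1} when $d\equiv4\pmod8$, and Theorem~\ref{thm:main} with $m=d/2$ when $8\mid d$.
\end{proof}

Some lower bound on the order is necessary, since every real Hadamard matrix of order eight is equivalent to a tensor product. Our bound is surely far from optimal. We do not settle the orders $24\leq d<2^{23}$ divisible by eight, nor the Paley type I matrices of order divisible by eight. We also do not know whether, for real matrices of order $d>4$, the condition $\dim P_2=2$ already implies that $H$ is Temperley--Lieb.

The proof uses no congruences. Suppose that $n$ is the first degree in which $P$ is larger than Temperley--Lieb. If $n\geq13$, we show that the angle operators of $H$ have no eigenvalue in $[2d^{-1/7},1)$. This estimate is in the spirit of \.Zuk's criterion for property (T) \cite{Z03} and its categorical version due to Vaes and Valvekens \cite{VV19}. It uses the multiplicity argument of Sarnak and Xue \cite{SX91}. The switching destroys the intermediate subfactor of $H_\pi^0$ but leaves an eigenvalue close to one, so $n\leq12$. In these degrees, a new element of $P_n$ would be almost fixed by an average of words in $\pi$ and $\pi^{-1}$. We rule this out by combining the exposure argument of Broder and Shamir \cite{BS87} with Maurey's martingale on the symmetric group \cite{Ma79} and Tropp's matrix Azuma inequality \cite{T12}.

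Section~\ref{sec:coordinates} fixes coordinates and describes the elements of the first new degree. The spectral estimate is proved in Section~\ref{sec:gap}. In Section~\ref{sec:double} we compare $H_\pi$ with $H_\pi^0$, and in Section~\ref{sec:random} we choose $\pi$. Section~\ref{sec:low} treats the degrees up to twelve, proves the main theorem, and counts equivalence classes.

\medskip
\noindent\textbf{AI Statement.}
The arguments and the text of this paper were produced by an AI system, Claude.

\section{Cyclic coordinates and intertwiners}\label{sec:coordinates}

In this section and the next, $H$ is any real Hadamard matrix of order $d\geq8$, with row set $X$. Put $\cH_n=\ell^2(X^n)$. Positions in a word of $X^n$ are read cyclically, and $\Tr$ is the unnormalized trace.

A \emph{magic unitary} is a square matrix $W=(W_{ab})$ of projections on a finite dimensional Hilbert space $K$ whose rows and columns sum to the identity. If $W$ and $W'$ are magic unitaries, so is $(\sum_cW_{ac}\otimes W'_{cb})$. We write $W^{(n)}$ for the unitary on $\cH_n\otimes K$ with blocks $W_{a_1b_1}\cdots W_{a_nb_n}$.

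Let $\xi_{ab}=d^{-1/2}(H_{ay}H_{by})_y\in\C^d$, and let $Q_{ab}$ be the projection onto $\C\xi_{ab}$. If either index is fixed, these vectors form an orthonormal basis, so $Q$ is a magic unitary. Define
\[
T_n=d^{-1}(\id\otimes\Tr)(Q^{(n)}),\qquad F_n=\ker(1-T_n).
\]
We call the $T_n$ the \emph{angle operators}. We use the following description of the relative commutants; see \cite[Proposition~2.2 and (4.1)]{BN1}.

\begin{proposition}\label{prop:quoted}
The operator $T_n$ is a positive contraction, and $\dim P_n=\dim F_n$. Moreover, $T_n=C_nC_n^*$, where
\[
C_n(a,y)=d^{-(n+1)/2}\prod_{j=1}^nH_{a_jy_j}H_{a_{j+1}y_j}.
\]
\end{proposition}

The space $F_n$ is invariant under cyclic rotation of the positions. Since $Q^{(n)}$ is unitary, the equality case of the Cauchy--Schwarz inequality shows that $f\in F_n$ if and only if $Q^{(n)}(f\otimes\eta)=f\otimes\eta$ for all $\eta$.

For a map $x:\cH_l\to\cH_k$, define $\hat x\in\cH_{k+l}$ by $\hat x(a,\bar b)=x(a,b)$, where $\bar b$ is the reversed word. Then $\hat x\in F_{k+l}$ if and only if
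\[
Q^{(k)}(x\otimes1)=(x\otimes1)Q^{(l)}.
\]
We call such a map an \emph{intertwiner} of degree $k+l$. Intertwiners are closed under composition, adjoints and tensor products.

Let $\TL_n\subset\cH_n$ be spanned by the functions $\mathbf1_\sigma$, where $\sigma$ is a noncrossing partition and $\mathbf1_\sigma$ is the indicator of the words that are constant on its blocks. We call $x$ a \emph{TL map} if $\hat x\in\TL_{k+l}$. The TL maps are the morphisms between tensor powers of the fundamental representation of the quantum permutation group $S_d^+$. We need the following facts about them \cite{B99,BS09}.

\begin{enumerate}
\item[(a)] TL maps intertwine every magic unitary. They are closed under composition, adjoints and tensor products, and $\dim\TL_n=\Cat_n$.
\item[(b)] Let $p_k$ be the projection onto the common kernel of all TL maps $\cH_k\to\cH_j$ with $j<k$. It is a TL map, $p_kxp_k\in\C p_k$ for every TL map $x$ on $\cH_k$, and $p_{r+s}\leq p_r\otimes p_s$.
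\item[(c)] Every TL projection is an orthogonal sum of projections equivalent to various $p_j$ through TL partial isometries. The identity of $\cH_1$ decomposes as $p_0\oplus p_1$. For $k\geq1$, the projection $p_1\otimes p_k$ decomposes as $p_{k-1}\oplus p_k\oplus p_{k+1}$.
\end{enumerate}

Write $d=\lambda+2+\lambda^{-1}$ with $\lambda>1$, and put $[k]_u=\sum_{i=-k}^ku^i$. By (c), the rank of $p_k$ is $d_k=[k]_\lambda$. In particular,
\begin{equation}\label{eq:growth}
d_{k+1}\geq\lambda d_k,\qquad d-3<\lambda<d.
\end{equation}

Put $F_n^\circ=F_n\ominus\TL_n$, and call an intertwiner $x$ \emph{new} if $\hat x\in F_{k+l}^\circ$. These spaces are invariant under rotation. The composition of a new intertwiner with a TL map, on either side, is new. Indeed, for TL maps $y,y'$, the Hilbert--Schmidt inner product satisfies $\langle yx,y'\rangle=\langle x,y^*y'\rangle=0$, and similarly on the right. In particular, tensoring with a constant function embeds $F_n^\circ$ in $F_{n+1}^\circ$.

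The \emph{first new degree} is the least $n$ with $F_n^\circ\neq0$, if there is one. It is at least two, because $T_1$ is the projection onto the constants.

For a unit vector $f\in\cH_n$, we regard $|f|^2$ as a probability distribution on words. If $J$ is a cyclic interval of positions, let $\varrho_J$ be the partial trace of $|f\rangle\langle f|$ over the positions outside $J$.

\begin{lemma}\label{lem:marginals}
Let $n$ be the first new degree, and let $f\in F_n^\circ$ be a unit vector.
\begin{enumerate}
\item[(i)] Every new intertwiner $x:\cH_l\to\cH_k$ with $k+l=n$ satisfies $x=p_kxp_l$.
\item[(ii)] If $|J|=k<n/2$, then $\varrho_J=p_k/d_k$.
\item[(iii)] If $n\geq3$, the labels in any two adjacent positions are uniformly distributed on the ordered pairs of distinct elements of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Composing $x$ with a TL map that lowers the degree gives a new intertwiner of degree less than $n$, which must vanish. This proves (i).

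For (ii), we may rotate $f$ so that $J=\{1,\ldots,k\}$. Write $f=\hat x$ with $x:\cH_{n-k}\to\cH_k$. Then $\varrho_J=xx^*$ is an intertwiner of degree $2k<n$, hence a TL map. By (i) and (b) it is a multiple of $p_k$, and its trace is one.

For (iii), take $J=\{1,2\}$. The distribution in question is
\[
g(a_1,a_2)=\hat\varrho_J(a_1,a_2,a_2,a_1).
\]
It is obtained from $\hat\varrho_J\in F_4$ by rotations and by TL maps that identify adjacent labels. Hence $g\in F_2=\TL_2$, so $g$ is constant off the diagonal. It vanishes on the diagonal by (i).
\end{proof}

\section{A spectral bound on the first new degree}\label{sec:gap}

An element of the first new degree $n$ places an irreducible summand of degree just below $n/2$ inside a summand of degree just above $n/2$. We compare the characters of these two summands.

\begin{proposition}\label{prop:gap}
Suppose that the first new degree $n$ exists and that $n\geq13$. Put $h=\lfloor(n-1)/2\rfloor$. If, for some $\ell$, the operator $dT_\ell$ has an eigenvalue $t=\nu+2+\nu^{-1}$ with $1<\nu<\lambda$, then
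\begin{equation}\label{eq:gap}
(\nu/\lambda)^h\leq2(h+2)\lambda^{2-\lfloor h/2\rfloor}.
\end{equation}
\end{proposition}
\begin{proof}
The proof has four steps.

\emph{Characters.}
As in \cite{B14}, consider the magic unitary
\[
W_{ab}=\sum_{c_1,\ldots,c_{\ell-1}}Q_{ac_1}\otimes Q_{c_1c_2}\otimes\cdots\otimes Q_{c_{\ell-1}b}.
\]
The unitary $W^{(j)}$ is a product of $\ell$ copies of $Q^{(j)}$, so every intertwiner of $Q$ also intertwines $W$. Comparing entries gives $\sum_aW_{aa}=dC_\ell^*C_\ell$. By Proposition~\ref{prop:quoted}, this operator has a unit eigenvector $\eta$ with eigenvalue $t$.

For an intertwiner $x$ on $\cH_j$, put $\chi(x)=(\Tr\otimes\id)\bigl((x\otimes1)W^{(j)}\bigr)$. Then $\chi(x\otimes y)=\chi(x)\chi(y)$, and $\chi(vv^*)=\chi(v^*v)$ for every intertwiner $v$. It follows from (c), by induction, that
\[
\chi(p_j)\eta=[j]_\nu\eta=d_j\phi_j\eta,\qquad\text{where }\phi_j=[j]_\nu/[j]_\lambda.
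\]
Put $\theta=\nu/\lambda$. We claim that
\begin{equation}\label{eq:phi}
\phi_j\geq\theta^j,\qquad\phi_{j+1}\leq\phi_1\phi_j,\qquad1-\phi_1\geq\tfrac12(1-\theta).
\end{equation}
The first inequality holds because $u^{-j}[j]_u$ decreases in $u$. For the second, note that $\phi_1<1$ and that, for $j\geq1$, the product $\phi_1\phi_j$ is a convex combination of $\phi_{j-1},\phi_j,\phi_{j+1}$ with positive weights. By induction the first two of these exceed $\phi_1\phi_j$, so the third does not. Finally,
\[
1-\phi_1=\frac{d-t}{d-1}=(1-\theta)\frac{\lambda-\nu^{-1}}{d-1}\geq(1-\theta)\frac{\lambda-1}{\lambda+2},
\]
and $\lambda>5$.

\emph{A new intertwiner.}
Put $k=n-h$, so that $k-h\in\{1,2\}$. Choose a nonzero new intertwiner $v:\cH_h\to\cH_k$. By Lemma~\ref{lem:marginals}(i), $v=p_kvp_h$. Since $2h<n$, the map $v^*v$ is TL, and after scaling we may assume that $v^*v=p_h$. Thus $vv^*$ is a subprojection of $p_k$ of rank $d_h$. Set
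\[
z=\frac{vv^*}{d_h}-\frac{p_k}{d_k}.
\]
We have $z=p_kzp_k$ and $\Tr z=0$, so $z$ is new by (b). Also,
\begin{equation}\label{eq:z}
\Tr(z^2)=\frac1{d_h}-\frac1{d_k},\qquad\langle\chi(z)\eta,\eta\rangle=\phi_h-\phi_k.
\end{equation}

\emph{The norm after rotation.}
Put $r=\lfloor h/2\rfloor$, $s=k-r$ and $j_0=n-2s=2r-(k-h)$. Since $h\geq6$, we have
\[
4r<n,\qquad s\leq h,\qquad j_0\geq r\geq3.
\]
Write $\cH_k=\cH_r\otimes\cH_s$, and define $\tilde z:\cH_{2s}\to\cH_{2r}$ by
\[
\tilde z\bigl((\bar b,a),(b',\overline{a'})\bigr)=z\bigl((a,a'),(b,b')\bigr)\qquad(a,b\in X^r,\ a',b'\in X^s).
\]
The vector associated to $\tilde z$ is a rotation of $\hat z$. Hence $\tilde z$ is new and has the same Hilbert--Schmidt norm as $z$.

The intertwiner $\tilde z\tilde z^*$ has degree $4r<n$, so it is TL. By (c), the projection onto its top eigenspace dominates $ww^*$ for some TL map $w$ with $w^*w=p_j$. Then $w^*\tilde z$ is a nonzero new intertwiner of degree $j+2s$, which forces $j\geq j_0$. The top eigenvalue therefore has multiplicity at least $d_{j_0}$, and \eqref{eq:z} gives $\|\tilde z\|^2\leq(d_hd_{j_0})^{-1}$. By \eqref{eq:growth},
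\begin{equation}\label{eq:norm}
\|\tilde z\|^2d_rd_s\leq\frac{d_r}{d_{j_0}}\,\frac{d_s}{d_h}\leq\lambda^{r+s-j_0-h}=\lambda^{2(k-h)-2r}\leq\lambda^{4-2r}.
\end{equation}
Moreover, the two partial traces of $z$ on $\cH_r\otimes\cH_s$ arise by composing $\tilde z$ with TL maps. They are new of degrees $2r<n$ and $2s<n$, so both vanish.

\emph{Conclusion.}
For $j=r,s$, put $Y_j=(p_j\otimes1)(W^{(j)}-\phi_j)$. Since $W^{(j)}$ is a unitary commuting with $p_j\otimes1$, we have
\[
\sum_{a,b}\|(Y_j)_{ab}\eta\|^2=\sum_{a,b}\|((Y_j)_{ab})^*\eta\|^2=d_j(1+\phi_j^2)-2d_j\phi_j^2=d_j(1-\phi_j^2).
\]
Now $z=z(p_r\otimes p_s)$, and its partial traces vanish. We may therefore replace $W^{(r)}$ and $W^{(s)}$ by $Y_r$ and $Y_s$ in $\chi(z)$, obtaining
\[
\phi_h-\phi_k=\sum_{a,b,a',b'}z\bigl((a,a'),(b,b')\bigr)\bigl\langle(Y_s)_{b'a'}\eta,((Y_r)_{ba})^*\eta\bigr\rangle.
\]
This is the bilinear form of $\tilde z$ evaluated on two families of vectors. Hence, by \eqref{eq:norm},
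\[
\phi_h-\phi_k\leq\lambda^{2-r}\sqrt{(1-\phi_r^2)(1-\phi_s^2)}.
\]
By \eqref{eq:phi}, the left side is at least $\frac12(1-\theta)\theta^h$. Also $1-\phi_j^2\leq2j(1-\theta)$, so the square root is at most $2\sqrt{rs}\,(1-\theta)\leq(h+2)(1-\theta)$. Dividing by $1-\theta$ gives \eqref{eq:gap}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that some $T_\ell$ has an eigenvalue in $[2d^{-1/7},1)$. Then $H$ is Temperley--Lieb if and only if $\dim P_{12}=\Cat_{12}$.
\end{corollary}
\begin{proof}
Only the sufficiency needs proof. Let $t$ be $d$ times the eigenvalue. Since $2d^{6/7}\leq t<d$, both $d$ and $t$ exceed $128$. With the notation of Proposition~\ref{prop:gap}, we have $\nu>t-3>0.9t$, and so
\[
\theta^7\lambda=\nu^7/\lambda^6>0.9^7\cdot128>18.
\]
If $\dim P_{12}=\Cat_{12}$ and a first new degree $n$ exists, then $n\geq13$. Put $e=\lfloor h/2\rfloor-2\geq1$, so that $h\leq2e+5\leq7e$. Then
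\[
\theta^h\geq\theta^{7e}>18^e\lambda^{-e}\geq(4e+14)\lambda^{-e}\geq2(h+2)\lambda^{-e},
\]
contradicting \eqref{eq:gap}. Thus $\dim P_n=\Cat_n$ for all $n$, which gives $P_{n,+}=\TL_{n,+}(\sqrt d)$. One-click rotation gives the same equality in the other shading.
\end{proof}

\section{Switched doubles}\label{sec:double}

From now on $d=2m$ and $H=H_\pi$. The symbols $\xi_{ab},Q_{ab},T_n$ refer to $H_\pi$, and a superscript zero denotes the corresponding objects for $H_\pi^0$. Index both rows and columns by $X=\{0,1\}\times I$. Then
\[
H_\pi^0\bigl((c,y),(\epsilon,i)\bigr)=(-1)^{c\epsilon}A_{y,\pi^c(i)},
\]
where $\pi^0$ is the identity and $\pi^1=\pi$. We call $c$ the \emph{color} of the row $(c,y)$. The switching negates the entries in the rows $Z=\{0,1\}\times\{1,2\}$ and the columns $\{0\}\times I_+$.

The four rows of $H_\pi^0$ indexed by $Z$ span the functions that are constant on each of the four sets $\{\epsilon\}\times I_\pm$. The switching is an orthogonal transformation of this span. Therefore $H_\pi$ is a Hadamard matrix, as in \cite[Proposition~3.2]{O08}.

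\begin{lemma}\label{lem:admissible}
If $m\geq16$ is the order of a real Hadamard matrix, then there is an admissible matrix of order $m$.
\end{lemma}
\begin{proof}
It suffices to find a Hadamard matrix with four rows whose entrywise product has a sum $S$ with $0<|S|<m$. We can then put two of these rows first and negate columns to normalize the first row.

Suppose that a given matrix, with first row consisting of ones, has no such four rows. The product of any two rows is then a row up to sign. So the rows, taken up to sign, form an elementary abelian group, and $m=2^k$ with $k\geq4$.

In this case, take the character table of $(\mathbb Z/2)^k$ and a subgroup $G$ of index four. Negate on $G$ the four characters that are trivial on $G$. As above, the result is Hadamard. Choose three characters that are nontrivial on $G$ and have trivial product. Together with the switched trivial character, they give $S=m-2|G|=m/2$.
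\end{proof}

Let $K_0$ and $K_1$ be the spaces of functions on the columns that are, respectively, even and odd under $\epsilon\mapsto1-\epsilon$. The vector $\xi_{ab}^0$ belongs to $K_0$ if $a$ and $b$ have the same color, and to $K_1$ otherwise. We have $\xi_{ab}=\xi_{ab}^0$ unless exactly one of $a,b$ lies in $Z$. In that remaining case the switching reverses the parity on $I_+$ but not on $I_-$, so $\xi_{ab}$ has nonzero components in both $K_0$ and $K_1$.

The matrix $T_2$ is symmetric and stochastic, with entries
\begin{equation}\label{eq:T2}
T_2\bigl((a,b),(a',b')\bigr)=d^{-1}\langle\xi_{ab},\xi_{a'b'}\rangle^2.
\end{equation}
The \emph{profile graph} joins two ordered pairs when this entry is positive. Thus $\dim F_2$ is the number of its components; compare \cite[Theorem~2.11.15]{J99}. The diagonal pairs form one component.

\begin{proposition}\label{prop:twelve}
If $m\geq256$, then a switched double $H_\pi$ is Temperley--Lieb if and only if $\dim P_{12}=\Cat_{12}$.
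\end{proposition}
\begin{proof}
Assume that $\dim P_{12}=\Cat_{12}$, so that $F_2=\TL_2$. Let $g$ be the indicator of the $2m^2$ pairs with different colors. Its squared distance from $\TL_2$ is $2m^2(m-1)/(2m-1)$.

The quantity $\langle(1-T_2)g,g\rangle$ is the sum of the entries of $T_2$ from pairs with different colors to pairs with equal colors. Such an entry vanishes unless one of the two pairs has exactly one label in $Z$. There are $16(m-2)$ pairs of this kind, so
\[
\langle(1-T_2)g,g\rangle\leq16(m-2).
\]
The ratio of these two quantities is at most $16/m$. Hence $T_2$ has an eigenvalue in $[1-32/d,1)$. For $d\geq512$ we have $1-32/d\geq2d^{-1/7}$, and Corollary~\ref{cor:criterion} applies.
\end{proof}

We next introduce an operator that depends on $\pi$ in a simple way. Let $q(i,i')$ be the projection of $\C^m$ onto the span of $(A_{yi}A_{yi'})_y$. The columns of $A$ are orthogonal, so $q$ is a magic unitary.

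Decompose $\cH_n$ according to the \emph{color pattern} $c\in\{0,1\}^n$ of a word. Each summand is a copy of $(\C^m)^{\otimes n}$. Define $R_n=\bigoplus_cR^c$ by
\begin{equation}\label{eq:R}
R^c=\frac1m\sum_{i_1,\ldots,i_n\in I}\ \bigotimes_{j=1}^nq\bigl(\pi^{c_j}(i_j),\pi^{c_j}(i_{j+1})\bigr),\qquad i_{n+1}=i_1.
\end{equation}
When $i_1$ is fixed, the remaining sum is a diagonal entry of a magic unitary. Hence $0\leq R_n\leq1$.

\begin{lemma}\label{lem:almost}
If $n\geq3$ is the first new degree of $H_\pi$, then every unit vector $f\in F_n^\circ$ satisfies
\[
\langle(1-R_n)f,f\rangle\leq16n/m.
\]
\end{lemma}
\begin{proof}
Each $Q_{ab}^0$ preserves $K_0$ and $K_1$. Identify $K_0$ with $\C^I$. On this space $Q^0_{ab}$ is zero if the colors of $a,b$ differ. For $a=(c,y)$ and $b=(c,y')$, its entries are
\[
m^{-1}A_{y,\pi^c(i)}A_{y',\pi^c(i)}A_{y,\pi^c(i')}A_{y',\pi^c(i')}.
\]
Consequently, $R_n$ is the normalized partial trace of $(Q^0)^{(n)}$ over $K_0$. The normalized partial trace over $K_1$ is a contraction, and $T_n^0$ is the average of the two. Thus
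\[
1-R_n\leq2(1-T_n^0).
\]

Write $f=f'+f''$, where $f'$ is the restriction of $f$ to the words that avoid $Z$. By Lemma~\ref{lem:marginals}(iii), $\|f''\|^2\leq4n/d$. The entries of $T_n$ and $T_n^0$ agree on words avoiding $Z$, and $(1-T_n)f=0$. Therefore
\[
\langle(1-T_n^0)f',f'\rangle=\langle(1-T_n)f',f'\rangle=\langle(1-T_n)f'',f''\rangle\leq\|f''\|^2.
\]
The triangle inequality gives $\|(1-T_n^0)^{1/2}f\|\leq2\|f''\|$. Hence $\langle(1-R_n)f,f\rangle\leq8\|f''\|^2\leq16n/m$.
\end{proof}

\section{A random permutation}\label{sec:random}

Let $\pi$ be uniformly distributed on $\Sigma$. A nonconstant color pattern splits the cycle of positions into \emph{runs}, that is, maximal intervals of one color.

For a cyclic interval $J$ of length $k$, define a magic unitary acting on the tensor factors in $J$ by
\[
U_J(i,i')=\sum_{i_2,\ldots,i_k}q(i,i_2)\otimes q(i_2,i_3)\otimes\cdots\otimes q(i_k,i').
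\]
Put $B_J=m^{-1}\sum_iU_J(i,i)$. This positive operator does not depend on $\pi$. Its trace on $(\C^m)^{\otimes k}$ is $m^{k-1}$.

\begin{lemma}\label{lem:mean}
Let $m\geq4n$, and let $c\in\{0,1\}^n$ be nonconstant. List its runs $J_1,\ldots,J_l$ in cyclic order, starting with any one of them. Then
\[
\E R^c\leq\frac{2n^2}m+\sum_{j=1}^{l-1}B_{J_j}.
\]
\end{lemma}
\begin{proof}
Write $U_j=U_{J_j}$, and let $\gamma_j$ be the color of $J_j$. Entries of different $U_j$ commute, so products of them are projections. Fix a unit vector $g$, and give the tuple $(\pi,i_1,\ldots,i_{l+1})\in\Sigma\times I^{l+1}$ the probability
\[
\frac1{m|\Sigma|}\Bigl\langle\prod_{j=1}^lU_j\bigl(\pi^{\gamma_j}(i_j),\pi^{\gamma_j}(i_{j+1})\bigr)g,g\Bigr\rangle.
\]
The row and column relations of the $U_j$ allow us to sum out indices from either end. This shows that the total mass is one, and that
\[
\Pr(i_{j+1}=i_j)=\langle B_{J_j}g,g\rangle.
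\]
Also, by \eqref{eq:R}, $\Pr(i_{l+1}=i_1)=\langle(\E R^c)g,g\rangle$.

We claim that, for $1\leq h<j\leq l$,
\begin{equation}\label{eq:collision}
\Pr(i_1,\ldots,i_j\text{ are distinct and }i_{j+1}=i_h)\leq4/m.
\end{equation}
To see this, record each index $i_p$ as the pair $\mathbf i_p=(i_p^0,i_p^1)=(i_p,\pi(i_p))$. Let $\mu(\mathbf i_1,\ldots,\mathbf i_j)$ be the probability that a uniform element of $\Sigma$ sends $i_p^0$ to $i_p^1$ for all $p\leq j$. The left side of \eqref{eq:collision} equals
\[
\frac1m\sum\mu(\mathbf i_1,\ldots,\mathbf i_j)\Bigl\langle\prod_{p=1}^{j-1}U_p(i_p^{\gamma_p},i_{p+1}^{\gamma_p})\cdot U_j(i_j^{\gamma_j},i_h^{\gamma_j})g,g\Bigr\rangle,
\]
where the sum is over pairs with distinct first coordinates. For such pairs,
\[
\mu(\mathbf i_1,\ldots,\mathbf i_j)\leq\frac{\mu(\mathbf i_1,\ldots,\mathbf i_{j-1})}{m/2-n}\leq\frac4m\,\mu(\mathbf i_1,\ldots,\mathbf i_{j-1}).
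\]
Insert this bound and then let $\mathbf i_j$ range over all of $I^2$. This is allowed because every term is nonnegative. Since $\gamma_{j-1}\neq\gamma_j$, one coordinate of $\mathbf i_j$ occurs only as the second argument of $U_{j-1}$. The other occurs only as the first argument of $U_j$. Summing over the two coordinates replaces both factors by the identity. What remains is $4/m$ times the probability that $i_1,\ldots,i_{j-1}$ are distinct. This proves \eqref{eq:collision}.

Now suppose that $i_{l+1}=i_1$, and consider the first repetition in the sequence $i_1,\ldots,i_{l+1}$. As $l\geq2$, either it has the form $i_{j+1}=i_j$ with $j<l$, or one of the $\binom l2$ events in \eqref{eq:collision} occurs. Adding these probabilities proves the lemma.
\end{proof}

Call $\pi$ \emph{good} if $R_n\leq\E R_n+\frac12$ for all $2\leq n\leq12$.

\begin{lemma}\label{lem:good}
If $m\geq2^{22}$, then $\pi$ is good with probability at least $1-\exp(-m/2^{18})$.
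\end{lemma}
\begin{proof}
Suppose that $\pi,\pi'\in\Sigma$ agree outside two points $i,i'$. The terms of \eqref{eq:R} in which no $i_j$ belongs to $\{i,i'\}$ are the same for both permutations. For either permutation, the terms with a prescribed value of one $i_j$ have sum at most $1/m$. So the remaining terms sum to an operator between $0$ and $2n/m$. It follows that
\[
\|R_n(\pi)-R_n(\pi')\|\leq2n/m.
\]

Reveal $\pi(1),\ldots,\pi(m)$ in order, and consider the Doob martingale of $R_n$. Given the earlier values, the completions corresponding to two possible values of $\pi(j)$ are matched by the transposition of these values. Each martingale difference therefore has norm at most $2n/m$.

The matrix Azuma inequality \cite[Theorem~7.1]{T12} states the following. If a self-adjoint $D\times D$ matrix martingale starts at zero and its differences have norms at most $a_j$, then its final value has an eigenvalue at least $u$ with probability at most $D\exp(-u^2/(8\sum a_j^2))$. We apply it with $D=d^n$, $u=\frac12$ and $\sum a_j^2=4n^2/m$. The probability that $\pi$ is not good is at most
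\[
\sum_{n=2}^{12}d^n\exp\Bigl(-\frac m{128n^2}\Bigr)\leq2(2m)^{12}\exp\Bigl(-\frac m{18432}\Bigr).
\]
At $m=2^{22}$ we have $\log(2(2m)^{12})<193$, $m/18432>227$ and $m/2^{18}=16$, so the asserted bound holds. It persists for larger $m$, because $m^{-1}\log(2(2m)^{12})$ decreases.
\end{proof}

Suppose that $m\geq2^{22}$ and that $\pi$ is good. By Lemma~\ref{lem:mean}, every nonconstant pattern of length $n\leq12$ then satisfies
\begin{equation}\label{eq:key}
R^c\leq\frac23+\sum_{j=1}^{l-1}B_{J_j},
\end{equation}
where we are free to choose the omitted run $J_l$.

\section{The relative commutants of low degree}\label{sec:low}

Except in the final corollary, we fix an admissible matrix $A$ of order $m\geq2^{22}$ and a good permutation $\pi$. Admissibility is needed only in degree two.

\begin{lemma}\label{lem:two}
We have $\dim F_2=2$.
\end{lemma}
\begin{proof}
Consider $R=R^{01}$, which acts on the pairs $((0,y_1),(1,y_2))$. Its entries are
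\[
R\bigl((a,b),(a',b')\bigr)=m^{-1}\langle\xi_{ab}^0,\xi_{a'b'}^0\rangle^2.
\]
Let $E=q(i,i)$ be the projection of $\C^m$ onto the constants. Since $q(i,i')E=\delta_{ii'}E$, formula \eqref{eq:R} gives
\[
R(E\otimes1)=R(1\otimes E)=E\otimes E.
\]
Thus $R$ is a symmetric stochastic matrix, and after one step each coordinate is uniformly distributed. By \eqref{eq:key}, $R\leq\frac23+E\otimes1$. Together with the last display, this gives $R\leq\frac23$ on the orthogonal complement of the constants.

Let $\Omega$ be the set of these pairs with $y_1,y_2\geq3$. Suppose that it meets more than one component of the profile graph of $H_\pi$. Let $\Omega'$ be the smallest nonempty intersection of $\Omega$ with a component, so that $|\Omega'|\leq m^2/2$. By \eqref{eq:T2}, a step of $R$ from $\Omega'$ either stays in $\Omega'$ or leaves $\Omega$. The latter has probability at most $4/m$. Hence
\[
\frac4m|\Omega'|\geq\langle(1-R)\mathbf1_{\Omega'},\mathbf1_{\Omega'}\rangle\geq\frac13|\Omega'|\Bigl(1-\frac{|\Omega'|}{m^2}\Bigr)\geq\frac16|\Omega'|,
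\]
which is impossible. So $\Omega$ lies in a single component.

Let $L$ be the span of the vectors $\xi_{ab}$ belonging to that component. The vectors of all other components are orthogonal to $L$. For pairs of colors $(0,1)$, the vectors $\xi_{ab}^0$ with one index fixed form an orthonormal basis of $K_1$. Therefore $\sum_{(a,b)\in\Omega}Q_{ab}\geq m-4$ on $K_1$, and $K_1\subset L$. It follows that every $\xi_{ab}$ with a nonzero component in $K_1$ belongs to $L$.

Put $z=(0,1)$ and $z'=(0,2)$. In the orthonormal basis $\{\xi_{za}\}_{a\in X}$, every vector other than $\xi_{zz}$ and $\xi_{zz'}$ has a nonzero component in $K_1$. Suppose that $\xi_{zz'}\notin L$. Then $L^\perp$ is spanned by these two vectors, so each $\xi_{ab}$ with $a\neq b$ is either orthogonal or parallel to $\xi_{zz'}$. Take $a=(0,y)$ and $b=(0,y')$, with $y,y'$ as in \eqref{eq:admissible}. By orthogonality of the rows of $A$, the indices $1,2,y,y'$ are distinct. Hence
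\[
\langle\xi_{ab},\xi_{zz'}\rangle=\frac1m\sum_iA_{2i}A_{yi}A_{y'i}\notin\{0,\pm1\},
\]
a contradiction. Thus $L=\xi_{zz}^\perp$, and all pairs of distinct labels lie in one component.
\end{proof}

\begin{proposition}\label{prop:low}
We have $F_n=\TL_n$ for all $n\leq12$.
\end{proposition}
\begin{proof}
Suppose that the first new degree $n$ is at most twelve. By Lemma~\ref{lem:two}, $n\geq3$. Let $f\in F_n^\circ$ be a unit vector. The \emph{weight} of a set of color patterns is its probability under $|f|^2$.

For a cyclic interval $J$ of length $k$, let $\tilde B_J$ act as $B_J$ on the patterns that are constant on $J$, and as zero on the others. As an operator on $\cH_k$, it is positive and has trace $2m^{k-1}$. If $k<n/2$, then Lemma~\ref{lem:marginals}(ii) and $d_k\geq\lambda^k\geq m^k$ give
\begin{equation}\label{eq:short}
\langle\tilde B_Jf,f\rangle\leq2/m.
\end{equation}

Call a pattern \emph{exceptional} if it is constant or consists of two runs of length $n/2$. Let $\omega$ be the weight of all the other patterns. Each of these has at most one run of length at least $n/2$, and we omit a longest run in \eqref{eq:key}. There are at most $n^2/2$ intervals of length less than $n/2$. Since $1-R^c\geq0$ for every $c$, Lemma~\ref{lem:almost} and \eqref{eq:short} give
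\[
\frac\omega3\leq\frac{16n}m+\sum_{|J|<n/2}\langle\tilde B_Jf,f\rangle\leq\frac{16n+n^2}m.
\]
Thus $\omega\leq1008/m<1/100$.

By Lemma~\ref{lem:marginals}(iii), two adjacent positions have different colors with probability $m/(2m-1)$. The expected number of color changes around the cycle therefore exceeds $n/2$. An exceptional pattern has no changes if $n$ is odd, and at most two if $n$ is even. In the first case we get $n/2\leq n\omega$, which is false. In the second we get $n/2\leq2+n\omega$, which forces $n=4$.

It remains to exclude $n=4$, and for this we choose $f$ more carefully. The intertwiners $x$ on $\cH_2$ with $x=p_2xp_2$ form a $C^*$-algebra. By Lemma~\ref{lem:marginals}(i), its dimension is at least two. It therefore contains a projection $e$ with $\Tr e=\varepsilon d_2$ and $0<\varepsilon\leq\frac12$. The intertwiner $x=e-\varepsilon p_2$ is new by (b), and $\Tr(x^2)=\varepsilon(1-\varepsilon)d_2$. Take $f=\hat x/\|\hat x\|$.

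Let $\alpha$ be the weight of $\{0000,1111\}$, and let $\beta$ be the weight of $\{0011,1100\}$. Counting color changes gives
\[
2\leq2(1-\alpha-\omega)+4\omega,
\]
so $\alpha\leq\omega$. The first two colors agree with probability $(m-1)/(2m-1)>0.49$, and this probability is at most $\alpha+\beta+\omega$. Hence $\beta\geq0.47$ and $\beta-\alpha\geq0.46$.

Let $D$ be the diagonal operator on $\cH_2$ equal to $1$ on the pattern $00$, to $-1$ on the pattern $11$, and to zero otherwise. Since $\Tr(eDeD)$ and $\Tr(p_2Dp_2D)$ are nonnegative,
\[
(\beta-\alpha)\Tr(x^2)=-\Tr(xDxD)\leq2\varepsilon\Tr(eDp_2D)\leq2\varepsilon^2d_2\leq4\varepsilon\Tr(x^2).
\]
It follows that $\varepsilon>1/9$. For $J=\{1,2\}$, we therefore have
\[
\varrho_J=\frac{x^2}{\Tr(x^2)}\leq\frac{1-\varepsilon}{\varepsilon d_2}\leq\frac8{d_2},
\]
and so $\langle\tilde B_Jf,f\rangle\leq16/m$. Apply \eqref{eq:key} to the patterns $0011$ and $1100$, omitting the run $\{3,4\}$. With Lemma~\ref{lem:almost}, this gives $\beta/3\leq64/m+16/m$, contradicting $\beta\geq0.47$.
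\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:admissible} provides an admissible matrix of order $m$. For any such matrix, Lemma~\ref{lem:good} shows that the permutations that are not good have proportion at most $\exp(-m/2^{18})$. If $\pi$ is good, then $\dim P_{12}=\Cat_{12}$ by Propositions~\ref{prop:quoted} and~\ref{prop:low}. Proposition~\ref{prop:twelve} now shows that $H_\pi$ is Temperley--Lieb. As the index exceeds four, both principal graphs are $A_\infty$.
\end{proof}

Two real Hadamard matrices are \emph{equivalent} if they differ by permutations and sign changes of rows and columns.

\begin{corollary}\label{cor:count}
If $m\geq2^{22}$ is the order of a real Hadamard matrix, then there are at least $\exp(m\log m-O(m))$ pairwise inequivalent real Temperley--Lieb Hadamard matrices of order $2m$. The implied constant is absolute.
\end{corollary}
\begin{proof}
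Fix an admissible $A$, and choose $s=\lceil4\log_2m\rceil$ rows independently and uniformly from $\{3,\ldots,m\}$. Two distinct columns of $A$ agree in exactly half of the rows. They are therefore proportional on the chosen rows with probability at most $2(2/3)^s\leq2m^{-2}$. Hence there is a set $Y\subset\{3,\ldots,m\}$ of at most $s$ rows on which no two columns are proportional.

The submatrix of $H_\pi$ on the rows $\{0,1\}\times Y$ has columns $(A_{Y,i},\pm A_{Y,\pi(i)})$. Such a column determines the pair $(i,\pi(i))$, even if it is known only up to sign. If $H_\pi$ is equivalent to a fixed matrix $H'$, then this submatrix is formed from signed rows of $H'$, up to permutations and sign changes of its columns. Thus one equivalence class contains $H_\pi$ for at most $(4m)^{2s}$ permutations $\pi$. By Theorem~\ref{thm:main}, at least $\frac12((m/2)!)^2$ permutations give Temperley--Lieb matrices, and Stirling's formula completes the proof.
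\end{proof}

\end{document}
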